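# Optimal tomography of multiphoton states with linear optics and photon counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of copies needed to reconstruct a state of $N$ photons in $M$ modes using passive interferometers and photon counting. Let $D$ be the dimension of the $N$-photon space, $r$ the rank of the state and $\varepsilon$ the error in trace distance. For any fixed number of modes, $O((Dr)^{3/2}/\varepsilon^2)$ copies suffice. We prove that this rate is optimal at high precision, even for adaptive interferometers. The bounds match up to a constant when $r$ exceeds a power of $\ln D$, and up to logarithms for every $r\ge2$. With an extra factor $\sqrt{\ln(er)}$, the upper bound holds uniformly in $N$ and $M$. We also show that general two-mode tomography based on $N$-fold coincidences in one port needs at least of order $4^N/(N\varepsilon^2)$ copies, whereas counting in both ports needs $O(N^3/\varepsilon^2)$.

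## I. Introduction

Quantum state tomography (QST) of light is usually carried out with linear optics and photon detectors. For states with several photons per mode, such as the NOON state

$$\frac{1}{\sqrt2}\big(|N,0\rangle+|0,N\rangle\big),\tag{1}$$

these tools give access to only a small family of measurements. Israel *et al.* [1] reconstructed NOON states of up to four photons from $N$-fold coincidences in one output port, using the method of Ref. [2]. Their work leaves open how many copies are needed as $N$ grows.

Counting in both ports of a two-mode interferometer is equivalent to spin tomography [3], whose mean squared error was studied in Ref. [4]. For $M$ modes, the minimal number of settings is known [5], as is the spectrum of the channel associated with random interferometers [6–9]. Thomas, Chabaud and Emeriau [7] used this channel to estimate observables of low degree, and Baumann *et al.* [9] gave its inverse and a mean squared error law. To our knowledge, the dependence of the cost on the rank has not been determined for these measurements. When *arbitrary* single-copy measurements are allowed, the cost is $\Theta(Dr^2/\varepsilon^2)$ for small $\varepsilon$ [10–12].

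In this paper we bound the optimal cost $n^*$ for linear optics from both sides. Table I lists the resulting overhead relative to arbitrary single-copy measurements. Linear optics loses nothing at full rank, but at low rank it can lose a power of the dimension. We also show that the single-port method of Refs. [1,2] is exponentially slower than the optimum.

**Table I.** Bounds on the overhead $n^*\varepsilon^2/(Dr^2)$, up to constant factors, for $\varepsilon$ below an absolute constant. The lower bounds in the last two rows follow from Ref. [12].

| Regime | Lower bound | Upper bound |
|---|---|---|
| $M$ fixed, $r\ge\max\{3,\ln^{M-1}D\}$, $\varepsilon\le(r/D)^{1/4}$ | $\sqrt{D/r}$ | $\sqrt{D/r}$ |
| $M$ proportional to $N$, $r=2$, $\varepsilon\le e^{-cN}$ | $e^{cN}$ | $N2^N$ |
| $N$ fixed, any $M$ and $r$ | $1$ | $\ln(eD/r)$ |
| $r=D$, any $N$ and $M$ | $1$ | $1$ |

## II. Mathematical analysis

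Consider $N\ge1$ indistinguishable photons in $M\ge2$ modes. Put $d_L=\binom{L+M-1}{L}$, with $d_{-1}=0$, so that $D=d_N$. An interferometer $U\in\mathrm U(M)$ acts on the $N$-photon space as $\hat U$. The counts $s=(s_1,\dots,s_M)$ occur with probability $p_\rho(s|U)$, where for any operator $O$

$$p_O(s|U)=\operatorname{tr}(OP_{U,s}),\qquad P_{U,s}=\hat U^\dagger|s\rangle\langle s|\hat U .\tag{2}$$

A scheme measures $n$ copies one at a time, and may choose each $U$ from the earlier counts. Let $n^*(r,\varepsilon)$ be the least $n$ for which some scheme achieves $\frac12\|\hat\rho-\rho\|_1\le\varepsilon$ with probability at least $2/3$, for every $\rho$ of rank at most $r$.

We write $\|\cdot\|_q$ for Schatten norms, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_{(k)}$ for the sum of the $k$ largest singular values. The symbol $\lesssim$ hides an absolute constant, and $\lesssim_M$ a constant depending only on $M$.

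We use the following known facts [6–9]. Under conjugation by $\hat U$, the operators split into inequivalent irreducible subspaces $\mathcal W_0,\dots,\mathcal W_N$, called multipoles, with $\dim\mathcal W_L=d_L^2-d_{L-1}^2$. We denote the components of $O$ by $O_L$. A covariant linear map, meaning one that commutes with these conjugations, is a scalar on each $\mathcal W_L$. Two covariant unital channels and their eigenvalues are

$$\mathcal M(O)=\int dU\sum_s p_O(s|U)P_{U,s},\qquad \lambda_L=\frac1{d_L+d_{L-1}}\ge\frac1{2D},\tag{3}$$

$$\mathcal H(O)=\frac1{x_N}\sum_{i,l}\hat a_i^\dagger\hat a_l\,O\,\hat a_l^\dagger\hat a_i,\qquad 1-\frac{x_L}{x_N}.\tag{4}$$

Here $dU$ is the Haar measure and $x_L=L(L+M-1)$. We abbreviate $m_L=\lambda_L\dim\mathcal W_L=d_L-d_{L-1}=\binom{L+M-2}{L}$.

The reconstruction uses a fresh Haar-random $U$ for each copy and forms the unbiased estimate $X=\mathcal M^{-1}(P_{U,s})$ of Ref. [7]. Let $\bar\rho$ be the average over $n$ copies, and put $\Delta=\bar\rho-\rho$. In the spirit of projected least squares [10], we keep the $r$ largest eigenvalues of $\bar\rho$ and set the negative ones to zero, obtaining $\tilde\rho$. The output is $\hat\rho=\tilde\rho/\operatorname{tr}\tilde\rho$, which is well defined because $\operatorname{tr}\bar\rho=1$.

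By Mirsky's theorem [13], $\tilde\rho$ is a closest positive matrix of rank at most $r$ to $\bar\rho$ in every unitarily invariant norm. Since $\tilde\rho-\rho$ has rank at most $2r$,

$$\tfrac12\|\hat\rho-\rho\|_1\le\|\tilde\rho-\rho\|_1\le2\|\Delta\|_{(2r)}\le4\|\Delta\|_{(r)}.\tag{5}$$

*Size of the multipoles* — Let $\{T_a\}$ be an orthonormal Hermitian basis of $\mathcal W_L$. By Schur's lemma, $\sum_aT_a^2=(\dim\mathcal W_L/D)\,\mathbb 1$. For $O\ge0$ we have $(\operatorname{tr}OT_a)^2\le\operatorname{tr}O\,\operatorname{tr}OT_a^2$, and therefore

$$\|O_L\|_2^2\le(\operatorname{tr}O)^2\dim\mathcal W_L/D.\tag{6}$$

A second bound comes from discarding photons. The covariant channel $\mathcal R_j(O)=j^{-1}\sum_i\hat a_iO\hat a_i^\dagger$ takes $j$ photons to $j-1$. Applying Eq. (4) with $j$ photons to $\mathcal R_j^\dagger\mathcal R_j$ shows that $\mathcal R_j$ multiplies $\|O_L\|_2^2$ by

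$$\frac{x_j-x_L}{j^2}\ge\frac{j-L}{j}\,\frac{d_j}{d_{j-1}}.$$

We apply this for $j=N,\dots,L+1$. The resulting $L$-photon state has purity at most one, so every state obeys

$$\|\rho_L\|_2^2\le\binom NL\frac{d_L}{D}.\tag{7}$$

*Noise of a single copy* — The error is controlled by the spectrum of $V=\mathbb E X^2$. Because $\mathcal M^{-1}$ commutes with phase shifts, it preserves Fock-diagonal operators. Thus $X=\sum_{s'}G_{s's}P_{U,s'}$, where $G$ is real symmetric and $\|G\|\le2D$. In particular $\|X\|_2\le2D$, and

$$\operatorname{tr}(OV)=\int dU\sum_{s,s'}p_O(s'|U)\,G_{s's}^2\,p_\rho(s|U).$$

The symmetric matrix with entries $G_{s's}^2$ has row sums at most $4D^2$, and hence norm at most $4D^2$. The map $\rho\mapsto V$ is covariant, so different multipoles do not mix. Also $\int dU\sum_sp_{O_L}(s|U)^2=\lambda_L\|O_L\|_2^2$. For any projector $\Pi$, the Cauchy–Schwarz inequality now gives

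$$\operatorname{tr}(\Pi V)\le4D^2\sum_L\lambda_L\|\Pi_L\|_2\|\rho_L\|_2.\tag{8}$$

For $\Pi$ of rank one, Eq. (7) and $\lambda_Ld_L\le1$ yield

$$\|V\|\le2^{N+2}D.\tag{9}$$

For $\Pi$ of rank $k$, we split the sum in Eq. (8) into three ranges.

1. For $d_L\le\sqrt{D/k}$, Eq. (6) bounds each term by $km_L/D$. The total is at most $\sqrt{k/D}$.
2. For $\sqrt{D/k}<d_L\le\sqrt D$, we use Cauchy–Schwarz, $\|\Pi\|_2=\sqrt k$ and Eq. (6) for $\rho$. The total is at most $\sqrt{k/D}\,(\sum m_L/d_L)^{1/2}$. The first term of the last sum is at most $1$ and each later one is at most $\ln(d_L/d_{L-1})$. That sum is therefore at most $\ln(ek)$.
3. For $d_L>\sqrt D$, we have $\lambda_L\le D^{-1/2}$. Cauchy–Schwarz again gives $\sqrt{k/D}$.

Maximizing over $\Pi$, we obtain for all $N$ and $M$

$$\|V\|_{(k)}\le12\,D^{3/2}\sqrt{k\ln(ek)}.\tag{10}$$

*Fixed number of modes* — Positivity removes the logarithm from Eq. (10) when $M$ is fixed. We have

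$$\lambda_L^{-1}=\frac{(2L+M-1)(L+1)\cdots(L+M-2)}{(M-1)!}.$$

Pairing factors through $(L+j)(L+M-1-j)=x_L+j(M-1-j)$ gives

$$\lambda_L^{-1}=\mu(x_L),\qquad\mu(x)=\prod_{j=1}^{\lfloor M/2\rfloor}\Big(1+\frac x{b_j}\Big)^{\nu_j}.\tag{11}$$

Here $b_j=j(M-1-j)$ and $\nu_j=1$, except that for even $M$ the last factor has $b_j=(M-1)^2/4$ and $\nu_j=1/2$. In both cases $\nu=\sum_j\nu_j=(M-1)/2$.

Put $\mathcal L=x_N(1-\mathcal H)$, so that $\mathcal M^{-1}=\mu(\mathcal L)$. Each factor of $\mu(\mathcal L)$ has the form $(1+x_N/b_j)^{\nu_j}(1-\theta_j\mathcal H)^{\nu_j}$ with $0<\theta_j<1$. The binomial series of $(1-\theta_j\mathcal H)^{\nu_j}$ has coefficients of absolute sum at most $2$. Hence

$$\mathcal M^{-1}=\sum_lc_l\mathcal H^l,\qquad\Gamma=\sum_l|c_l|\le2^{\lfloor M/2\rfloor+1}D.$$

The operators $\mathcal H^l(P_{U,s})$ are diagonal in the measured basis, with entries in $[0,1]$. It follows that $X^2\le\Gamma\sum_l|c_l|\mathcal H^l(P_{U,s})$. We average this inequality, using $\mathbb EP_{U,s}=\mathcal M(\rho)$. Unital channels do not increase $\|\cdot\|_{(k)}$, so

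$$\|V\|_{(k)}\le\Gamma^2\|\mathcal M(\rho)\|_{(k)}.\tag{12}$$

Next, $1/\mu(x)=\mathbb Ee^{-\xi x}$, where $\xi$ is a sum of independent gamma variables with shapes $\nu_j$ and rates $b_j$. Thus $\mathcal M=\mathbb Ee^{-\xi\mathcal L}$. Each $e^{-\xi\mathcal L}$ is a channel, being a Poisson mixture of powers of $\mathcal H$. For $0<\tau\le1$,

$$\Pr(\xi\le\tau)\le\frac e{\mu(1/\tau)}\lesssim_M\tau^\nu,\qquad
\mathbb E[e^{-\xi x};\,\xi>\tau]\le\frac{e^{-\tau x/2}}{\mu(x/2)}\le\frac{2^\nu e^{-\tau x/2}}{\mu(x)}.$$

Let $\Pi$ have rank $k$. For $\xi\le\tau$ we use $\operatorname{tr}[\Pi e^{-\xi\mathcal L}(\rho)]\le1$. For $\xi>\tau$ we expand in multipoles and use Eq. (6). Since $m_L\le(L+1)^{M-2}$,

$$\operatorname{tr}[\Pi\mathcal M(\rho)]\lesssim_M\tau^\nu+\frac kD\sum_Lm_Le^{-\tau L^2/2}\lesssim_M\tau^\nu+\frac kD\tau^{-\nu}.$$

Choosing $\tau^\nu=\sqrt{k/D}$ and returning to Eq. (12) gives

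$$\|V\|_{(k)}\lesssim_MD^{3/2}\sqrt k.\tag{13}$$

*Information in the counts* — We now prepare the lower bounds. As in Ref. [12], we tilt the support of a state and bound the Fisher information along an adaptive record. The additional ingredient is a background of rank one or two. It masks the tilt in every outcome where the untilted state is faint.

Assume $D\ge45$, $2\le r\le D$ and $\varepsilon\le1/2560$, and set $\alpha=80\varepsilon\le1/32$. For $r\ge3$ take $k=\lfloor r/3\rfloor$ and $k'=2$. For $r=2$ take $k=k'=1$. Fix a $D\times k$ isometry $A$ and put $Q=\mathbb 1-AA^\dagger$.

Let $\tilde Z$ (of size $D\times k$) and $B$ (of size $D\times k'$) have independent centered complex Gaussian entries, of variances $\alpha^2/D$ and $k/(k'D)$ respectively. Define

$$Z=Q\tilde Z,\qquad F=A+Z,\qquad\rho=\frac{FF^\dagger+BB^\dagger}{W},\qquad W=k+\|Z\|_2^2+\|B\|_2^2.\tag{14}$$

This state has rank at most $r$. By the Chernoff bound, the event

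$$\Omega=\{\|\tilde Z\|_2^2\le4k\alpha^2,\ \|B\|_2^2\le4k\}$$

has probability at least $1-2e^{-D}$.

Consider a successful scheme. By averaging, we may fix its random seed while keeping success probability $2/3$ on this ensemble. Let $I$ be the mutual information between $Z$ and the record of counts, conditioned on $B$. We bound $I$ from below and from above.

For the lower bound, note that $Z=WQ\rho A-QBB^\dagger A$, and define

$$\hat Z=(k+\|B\|_2^2)\,Q\hat\rho A-QBB^\dagger A.$$

If the scheme succeeds and $\Omega$ holds, then $\|\hat Z-Z\|_1\le10k\varepsilon+4k\alpha^2\le k\alpha/4$. This happens with probability at least $1/2$.

An independent guess is rarely this accurate. With $v=\alpha^2/D$, the Gaussian moments are $\mathbb E\|Z\|_2^2=(D-k)kv$ and $\mathbb E\|Z\|_4^4=(D-k)kDv^2$. Hölder's inequality gives

$$\mathbb E\|Z\|_1\ge\frac{(\mathbb E\|Z\|_2^2)^{3/2}}{(\mathbb E\|Z\|_4^4)^{1/2}}=\frac{(D-k)k\alpha}{D}\ge\frac{k\alpha}2.$$

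The trace norm is $\sqrt k$-Lipschitz with respect to $\|\cdot\|_2$, so Gaussian concentration [14] gives $\Pr(\|Z\|_1\le k\alpha/4)\le e^{-Dk/16}$. By Anderson's inequality [15], translating a symmetric convex set cannot increase its centered Gaussian measure. The same bound therefore holds for a ball around any center. Fano's inequality yields

$$I\ge\frac{Dk}{32}-\ln2\ge\frac{Dk}{64}.\tag{15}$$

For the upper bound, let $F_s,A_s,\tilde Z_s,B_s$ denote row $s$ of $\hat UF,\hat UA,\hat U\tilde Z,\hat UB$. The outcome probability is $w_s/W$, with $w_s=\|F_s\|^2+\|B_s\|^2$. The scheme can reach only finitely many settings, so almost surely all these $w_s$ are positive.

The gradient with respect to the real coordinates of $Z$ obeys $\|\nabla w_s\|^2\le4\|F_s\|^2$. The score is $\nabla\ln w_s$ minus its mean. Since $W\ge k$, the trace of the Fisher information of one copy is at most

$$\frac4k\sum_s\varphi_s(U),\qquad\varphi_s(U)=\frac{\|F_s\|^2}{\|F_s\|^2+\|B_s\|^2}.$$

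Successive scores are martingale differences, so these traces add along an adaptive record.

For independent real Gaussian coordinates of variance $\sigma^2$, the logarithmic Sobolev inequality reads $\operatorname{Ent}(f)\le\frac{\sigma^2}2\mathbb E(\|\nabla f\|^2/f)$ [14]. As in Ref. [16], we apply it to the likelihood of each record and sum over records. Here $\sigma^2=\alpha^2/(2D)$, and we find

$$I\le\frac{n\alpha^2}{Dk}\,\mathbb E\sup_U\sum_s\varphi_s(U).\tag{16}$$

The supremum accounts for a scheme that learns the background and tries to avoid it. To control it, take a net of $\mathrm U(M)$ with mesh $\delta=1/(2ND^{3/2})$ in operator norm. The net has at most $(3/\delta)^{2M^2}$ points.

On $\Omega$ we have $\|F\|,\|B\|\le2\sqrt k$. Since $\|\hat U-\hat U'\|\le N\|U-U'\|$, moving to the nearest net point changes each row by at most $1/D$. Also $F_s=A_s(\mathbb 1-A^\dagger\tilde Z)+\tilde Z_s$, so $\|F_s\|\le2\sqrt k\|A_s\|+\|\tilde Z_s\|$. Consequently, on $\Omega$,

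$$\varphi_s(U)\le\tilde\varphi_s=\min\Big\{1,\ \frac{12\,(4k\|A_s\|^2+\|\tilde Z_s\|^2+D^{-2})}{\|B_s\|^2}\Big\},$$

where the right side is evaluated at the net point. Indeed, if $\|B_s\|<2/D$ there, then $\tilde\varphi_s=1$. Otherwise the move changes $\|B_s\|$ by at most a factor of two.

The variable $\gamma=D\|B_s\|^2/k$ is gamma distributed with shape $k'$ and mean one. Direct integration gives $\mathbb E\min\{1,y/\gamma\}\le2g(y)$, where $g(y)=1$ for $y\ge1$, and for $y\le1$

$$g(y)=y\quad(k'=2),\qquad g(y)=y\ln(e/y)\quad(k'=1).$$

The function $g$ is concave, nondecreasing and subadditive. Jensen's inequality then gives

$$\mathbb E\tilde\varphi_s\lesssim g(D\|A_s\|^2)+g(\varepsilon^2)+g(1/D).$$

At a fixed net point the $\tilde\varphi_s$ are independent and lie in $[0,1]$. Hence $\ln\mathbb E\exp\sum_s\tilde\varphi_s\le(e-1)\sum_s\mathbb E\tilde\varphi_s$. Taking the maximum over the net adds at most the logarithm of its size, which is $O(M^2\ln D)$. The complement of $\Omega$ contributes at most $2De^{-D}$. Combining this with Eqs. (15) and (16), we arrive at

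$$n^*\gtrsim\frac{D^2k^2}{\varepsilon^2\,[\,H(A)+Dg(\varepsilon^2)+M^2\ln D\,]},\qquad H(A)=\sup_U\sum_sg(D\|A_s\|^2).\tag{17}$$

Roughly, $H(A)$ is the largest number of outcomes over which an interferometer can spread the subspace $A$.

## III. Results

We start with the number of copies that suffices.

**Theorem 1.** *There are an absolute constant $C$ and constants $C_M$ with the following property. For all $N,M,r$ and $0<\varepsilon\le1$, the reconstruction of Sec. II has expected trace distance at most $\varepsilon/3$ once $n\ge CKDr^2/\varepsilon^2$, where*

$$K=\min\Big\{\frac Dr,\ \ \sqrt{\frac Dr\ln(er)},\ \ C_M\sqrt{\frac Dr},\ \ 2^N\ln\frac{eD}r\Big\}.$$

*In particular, $n^*\lesssim KDr^2/\varepsilon^2$.*

*Proof.* By Eq. (5) it is enough to bound $\mathbb E\|\Delta\|_{(r)}$. The first entry of $K$ follows directly from the known spectrum (3), since

$$\mathbb E\|\Delta\|_{(r)}\le\sqrt r\,\mathbb E\|\Delta\|_2\le2D\sqrt{r/n}.$$

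For the other entries we use the matrix Rosenthal inequality [17, Corollary 7.4]. For independent centered Hermitian matrices $Y_i$ and $q\ge6$, it gives

$$\Big(\mathbb E\big\|\textstyle\sum_iY_i\big\|_q^q\Big)^{1/q}\le\sqrt q\,\Big\|\big(\textstyle\sum_i\mathbb EY_i^2\big)^{1/2}\Big\|_q+q\Big(\textstyle\sum_i\mathbb E\|Y_i\|_q^q\Big)^{1/q}.\tag{18}$$

We also use $\mathbb E(X-\rho)^2\le V$, $\|X-\rho\|_q\le3D$ and $\|\cdot\|_{(r)}\le r^{1-1/q}\|\cdot\|_q$.

Write Eqs. (10) and (13) as $\|V\|_{(k)}\le\kappa_kD^{3/2}\sqrt k$, with $\kappa_k=12\sqrt{\ln(ek)}$ or $\kappa_k=C_M\ge1$. Let $S$ project onto the $r$ leading eigenvectors of $V$, and put $\bar S=\mathbb 1-S$. We decompose $\Delta=S\Delta+\bar S\Delta S+\bar S\Delta\bar S$. The first two terms have rank at most $r$, and together they contribute at most

$$2\sqrt r\,\mathbb E\|S\Delta\|_2\le2\sqrt{r\|V\|_{(r)}/n}\le2\sqrt{\kappa_r(Dr)^{3/2}/n}.$$

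The $k$th largest eigenvalue of $V$ is at most $\kappa_kD^{3/2}/\sqrt k$. Therefore

$$\operatorname{tr}(\bar SV\bar S)^4\le D^6\sum_{k>r}\frac{\kappa_k^4}{k^2}\lesssim\frac{\kappa_r^4D^6}r.$$

Equation (18) with $q=8$ gives

$$\mathbb E\|\bar S\Delta\bar S\|_{(r)}\lesssim\sqrt{\kappa_r(Dr)^{3/2}/n}+D(r/n)^{7/8}.$$

For $n\ge(Dr)^{3/2}$ the second term is smaller than the first. This proves the second and third entries.

Finally, take $q=\max\{8,\ln(D/r)\}$, so that $(D/r)^{1/q}\le e$. Equations (9) and (18) give

$$\mathbb E\|\Delta\|_{(r)}\lesssim r\sqrt{q2^ND/n}+qD(r/n)^{1-1/q}.$$

Both terms are $O(\varepsilon')$ when $n\ge q2^NDr^2/\varepsilon'^2$ and $\varepsilon'\le1$. This proves the last entry. Markov's inequality gives the bound on $n^*$. ∎

We next show that the loss at low rank belongs to the measurements themselves, and cannot be removed by better processing or by adaptivity.

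**Theorem 2.** *Let $D\ge45$ and $\varepsilon\le1/2560$.*

*(a) For $2\le r\le D$,*

$$n^*(r,\varepsilon)\gtrsim_M\frac{Dr^2}{\varepsilon^2}\min\Big\{\sqrt{\frac D{r+\ln^{M-1}D}},\ \frac1{\varepsilon^2\ell}\Big\},$$

*where $\ell=1$ for $r\ge3$ and $\ell=\ln(1/\varepsilon)$ for $r=2$.*

*(b) For each $\zeta\ge1$ there is $c>0$ such that, for $1/\zeta\le M/N\le\zeta$ and all large $N$,*

$$n^*(2,\varepsilon)\gtrsim\frac D{\varepsilon^2}\min\{e^{cN},1/\varepsilon\}.$$

*Proof.* (a) Let $h$ be the least integer with $d_h\ge k$, so that $h^{M-1}\le(M-1)!\,k$. There are $d_h$ Fock states with at most $h$ photons outside mode 1. Take $k$ of them as the columns of $A$. We show that their counts stay in a small box for every $U$.

Fix an output mode $i$, and put $u_i=|U_{i1}|^2$. On the single-photon space define

$$J=U^\dagger|i\rangle\langle i|U-u_i\mathbb 1,\qquad\Lambda=\operatorname{diag}(1,\tfrac12,\dots,\tfrac12).$$

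Then $\|J\|\le1$ and $J_{11}=0$. Let $|t|\le1$, so that $e^{tJ}\le\mathbb 1+tJ+t^2\mathbb 1$. For a unit vector $\phi$ whose component outside mode 1 has norm $y$,

$$\langle\phi|\Lambda e^{tJ}\Lambda|\phi\rangle\le1-\tfrac34y^2+|t|\big(y+\tfrac14y^2\big)+t^2\le1+\tfrac32t^2\le e^{2t^2}.$$

Each column of $A$ equals $\Lambda^{\otimes N}\psi$ for some $\psi$ with $\|\psi\|^2\le4^h$. Its counts therefore satisfy $\mathbb Ee^{t(s_i-Nu_i)}\le4^he^{2Nt^2}$. Taking $t=\pm\omega/(4N)$ gives

$$\Pr(|s_i-Nu_i|\ge\omega)\le2\cdot4^he^{-\omega^2/(8N)}.$$

The bound is trivial for $\omega>N$, so it holds for all $\omega>0$.

Choose $\omega^2=8N\ln(2M4^hD^2)$. The box $\{s:\max_i|s_i-Nu_i|<\omega\}$ contains at most $(2\omega+1)^{M-1}$ outcomes. Outside it, $\sum_s\|A_s\|^2\le k/D^2\le1/D$. By concavity of $g$ and $N^{M-1}\le(M-1)!\,D$,

$$H(A)\le(2\omega+1)^{M-1}+Dg(1/D)\lesssim_M\sqrt{D\,(k+\ln^{M-1}D)}.$$

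We insert this in Eq. (17) and use $r/5\le k\le r$.

(b) Take $A=|N,0,\dots,0\rangle$, so that $\|A_s\|^2=p(s)$ is multinomial with parameters $u_i$. Since $g(y)\le2\sqrt y$,

$$H(A)\le2D\sup_U\sum_s\sqrt{p(s)/D}.$$

The law $p$ is that of independent Poisson variables with means $Nu_i$, conditioned on their sum being $N$. The uniform law $1/D$ is that of $M$ independent geometric variables with weights $(1-z)z^j$, where $z=N/(N+M)$, under the same conditioning. The two conditioning events have probabilities at least $1/(e\sqrt N)$ and $M/(N+M+1)^2$.

Dropping the constraint on the sum gives $\sum_s\sqrt{p(s)/D}\le\operatorname{poly}(N)\,\beta^M$, where

$$\beta=\sup_{y\ge0,\ z}\ \sum_{j\ge0}\sqrt{e^{-y}\frac{y^j}{j!}(1-z)z^j}$$

and $z$ ranges over $[1/(1+\zeta),\zeta/(1+\zeta)]$. The sum is continuous in $(y,z)$. It is strictly below one, because a Poisson law is never a nondegenerate geometric law. It also tends to zero, uniformly in $z$, as $y\to\infty$. Hence $\beta<1$.

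The claim follows from Eq. (17), $g(\varepsilon^2)\le2\varepsilon$ and $D\ge2^{\min\{N,M-1\}}$. ∎

Theorems 1 and 2(a) together give the main result. For fixed $M$ and $D\ge45$,

$$\boxed{\,n^*(r,\varepsilon)=\Theta\!\left(\frac{(Dr)^{3/2}}{\varepsilon^2}\right)}\tag{19}$$

whenever $\max\{3,\ln^{M-1}D\}\le r\le D$ and $\varepsilon\le\min\{1/2560,(r/D)^{1/4}\}$. For every $r\ge2$ and $\varepsilon\le\min\{1/2560,D^{-1/3}\}$, Eq. (19) holds up to a factor $(\ln D)^{(M-1)/2}$.

Finally, we return to the measurement of Refs. [1,2]. There $M=2$, and one records only whether all $N$ photons leave by the first port.

**Theorem 3.** *Suppose that a scheme, adaptive or not, uses only this binary outcome. If it reconstructs every two-mode $N$-photon state to trace distance $\varepsilon\le1/6$ with probability $2/3$, then*

$$n\ge\frac{4^N}{1296\,(N+1)\,\varepsilon^2}.$$

*Proof.* Define

$$\sigma_\pm=2^{1-N}\sum_{m\ \mathrm{even/odd}}\binom Nm|m,N-m\rangle\langle m,N-m|,\qquad\rho_\pm=(1-3\varepsilon)\frac{\mathbb 1}D+3\varepsilon\sigma_\pm.$$

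The states $\rho_\pm$ are at trace distance $3\varepsilon$, so the scheme distinguishes them with probability $2/3$. By Pinsker's inequality, the relative entropy between the two records is at least $2/9$.

With $u=|U_{11}|^2$, the coincidence probabilities differ by

$$6\varepsilon\,2^{-N}\sum_m(-1)^m\binom Nm^2u^m(1-u)^{N-m}=6\varepsilon\,2^{-N}\,\mathrm P_N(1-2u).$$

The Legendre polynomial $\mathrm P_N$ is bounded by one on $[-1,1]$. For either state, a coincidence has probability at least $1/(2D)$, and its absence has probability at least $1/4$. The $\chi^2$ divergence per copy, and hence the relative entropy, is therefore at most $288D\varepsilon^24^{-N}$ for every $U$. The chain rule and $D=N+1$ complete the proof. ∎

By Theorem 1, counting in both ports reduces this cost to $O(N^3/\varepsilon^2)$, which no single-copy measurement can improve [11,12]. For rank $r$ the cost falls further, to $O((Nr)^{3/2}/\varepsilon^2)$.

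## IV. Conclusion

We have determined the high-precision cost of QST with linear optics and photon counting for any fixed number of modes. It is $(Dr)^{3/2}/\varepsilon^2$, up to a constant above polylogarithmic rank and up to logarithms down to rank two. Random settings followed by one diagonalization attain it. Arbitrary single-copy measurements do better by a factor $\sqrt{D/r}$, because no interferometer can spread a suitably chosen $r$-dimensional subspace over many more than $\sqrt{rD}$ outcomes. A polynomial gap in $D$ persists when the number of modes grows in proportion to the number of photons.

The analysis assumes a definite photon number and no auxiliary photons or modes in the interferometer. Uniform loss and fan-out to click detectors only degrade the counts, so the lower bounds still apply to them. With number-resolving detectors and uniform transmission $\eta$, keeping the events with $N$ detected photons multiplies the upper bounds by $\eta^{-N}$.

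Some gaps remain. For pure states and fixed $M$, the cost is only known to lie between $D/\varepsilon^2$ and $D^{3/2}/\varepsilon^2$. For $\varepsilon\gg(r/D)^{1/4}$, we have no scheme that attains the lower bound $Dr^2/\varepsilon^4$ of Theorem 2(a). We also have not determined the exact exponent when $M$ is proportional to $N$.

## References

[1] Y. Israel, I. Afek, S. Rosen, O. Ambar and Y. Silberberg, *Experimental tomography of NOON states with large photon numbers*, arXiv:1112.4371.

[2] U. Schilling, J. von Zanthier and G. S. Agarwal, Phys. Rev. A **81**, 013826 (2010).

[3] G. M. D'Ariano, L. Maccone and M. Paini, *Spin tomography*, arXiv:quant-ph/0210105.

[4] M. A. Perlin, D. Barberena and A. M. Rey, *Spin qudit tomography and state reconstruction error*, arXiv:2012.06464.

[5] L. Banchi, W. S. Kolthammer and M. S. Kim, Phys. Rev. Lett. **121**, 250402 (2018).

[6] M. Arienzo, D. Grinko, M. Kliesch and M. Heinrich, *Bosonic randomized benchmarking with passive transformations*, PRX Quantum **6**, 020305 (2025).

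[7] H. Thomas, U. Chabaud and P.-E. Emeriau, *Learning photonic quantum states*, arXiv:2510.07240.

[8] H. Mhiri, H. Thomas, L. Monbroussou, U. Chabaud, Z. Holmes and E. Kashefi, *Boson sampling beyond the dilute regime: second moments and anti-concentration*, arXiv:2604.14323.

[9] A. Baumann, Z. Kis, J. Koltai and G. Vattay, *Multiphoton classical shadow tomography in noisy linear-optical networks: Adjoint-tower inversion and coherent crosstalk*, arXiv:2612.03989.

[10] M. Guţă, J. Kahn, R. Kueng and J. A. Tropp, J. Phys. A **53**, 204001 (2020).

[11] S. Chen, B. Huang, J. Li, A. Liu and M. Sellke, *When does adaptivity help for quantum state learning?*, arXiv:2206.05265.

[12] A. Nayak and X. Zhou, *Optimal low-rank quantum state tomography with bounded-sample joint measurements*, arXiv:2609.10514.

[13] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[14] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chap. 5.

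[15] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).

[16] E. Aras, K.-Y. Lee, A. Pananjady and T. A. Courtade, *A family of Bayesian Cramér–Rao bounds, and inequalities for log-concave priors*, Proc. IEEE ISIT (2019).

[17] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, Ann. Probab. **42**, 906 (2014).
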